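\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\tn}[1]{\|#1\|_2}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\xn}[1]{\|#1\|_{\xi}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the low-rank approximation bounds for the\\
Subsampled Randomized Hadamard Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Subsampled Randomized Hadamard Transform (SRHT) gives a fast way to compute
low-rank matrix approximations. Boutsidis and Gittens stated eight bounds on the
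residual and forward errors of this method, in the Frobenius and spectral norms.
We give a short, self-contained proof of their theorem, with the same sample size,
constants and failure probabilities. All eight bounds follow from one spectral
norm estimate, which we obtain by tracking a trace that contracts in expectation
with each sampled column. The proof uses no matrix concentration inequality,
subspace embedding theorem or approximate matrix multiplication bound.
\end{abstract}

\noindent\textbf{Key words.} low-rank approximation, Hadamard transform, sampling
without replacement, randomized algorithms.

\section{Introduction}

A singular value decomposition (SVD) of a dense $m\times n$ matrix $A$ costs
$O(mn\min\{m,n\})$ operations. When only a few singular directions matter, one
can instead draw a random $n\times r$ matrix $\Omega$ with $r\ll n$, form
$Y=A\Omega$, and look for an approximation of $A$ inside the range of $Y$; see
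the survey~\cite{HMT11}. A Gaussian $\Omega$ is convenient to analyze, but the
product then takes $O(mnr)$ operations. The structured transform below, which
goes back to Ailon and Chazelle~\cite{AC06}, lowers this cost to $O(mn\log r)$.

\begin{definition}[Walsh--Hadamard matrix]
Set $H_1=(1)$ and
$H_{2n}=\left(\begin{smallmatrix}H_n&H_n\\ H_n&-H_n\end{smallmatrix}\right)$.
For $n$ a power of two, write $H=n^{-1/2}H_n$. This matrix is orthogonal and its
entries are $\pm n^{-1/2}$.
\end{definition}

\begin{definition}[SRHT]
For $r\le n$, the $r\times n$ SRHT is $\Theta=\sqrt{n/r}\,RHD$. Here $D$ is
diagonal with independent uniform signs, and $R$ keeps the coordinates in a
uniformly random $r$-element set $T\subseteq\{1,\dots,n\}$, independent of $D$.
\end{definition}

Low-rank approximation with such transforms was studied
in~\cite{Sar06,WLRT08,NDT09,HMT11}. Boutsidis and Gittens~\cite{BG13} gave
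explicit bounds that improve when the singular values of $A$ decay. This article
gives an elementary proof of their main theorem.

The usual analysis shows that $\Theta$ nearly preserves certain norms and inner
products. The error of the method, however, depends only on the \emph{span} of
the columns of $Y$, and we follow that span directly as the columns arrive. Each
new column acts by an orthogonal projection, so it can only help. We measure
progress by the total amount by which the eigenvalues of a residual matrix exceed
a fixed threshold, and show that this amount decays geometrically in expectation.

\subsection{Roadmap}
Section~\ref{sec:main} states the theorem and compares the proof with earlier
ones. Section~\ref{sec:srht} contains all of the probability: one lemma about the
signs, one about the sampling, and the estimate obtained by combining them.
Section~\ref{sec:proof} deduces the theorem.

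\subsection{Preliminaries}
The spectral and Frobenius norms are $\tn{\cdot}$ and $\fn{\cdot}$, and
$\xn{\cdot}$ stands for either one. The matrix $A$ has rank $\rho$ and singular
values $\sigma_1\ge\sigma_2\ge\cdots$, with $\sigma_i=0$ for $i>\rho$. For
$s\le\rho$, its SVD truncated to $s$ terms is $A_s=U_s\Sigma_sV_s\T$. Thus
$(A-A_s)V_s=0$ and $\tn{A-A_s}=\sigma_{s+1}$. With $Y^\dagger$ the
pseudoinverse, $YY^\dagger$ is the orthogonal projector onto the range of $Y$.
For symmetric $S$, the matrix $S_+$ is obtained by replacing the negative
eigenvalues of $S$ with zero. A \emph{Rademacher vector} has independent uniform
$\pm1$ entries.

We use two textbook facts~\cite{HJ13}. The first is the Eckart--Young--Mirsky
theorem: a truncated SVD is a best approximation of its rank in both norms. The
second is Weyl's monotonicity theorem: if $S\preceq S'$, meaning that $S'-S$ is
positive semidefinite, then the ordered eigenvalues satisfy
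$\lambda_i(S)\le\lambda_i(S')$ for all $i$.

\section{Low-rank approximation with the SRHT}\label{sec:main}

The following is Theorem~2.1 of~\cite{BG13}, in abbreviated notation.

\begin{theorem}\label{thm:main}
Let $A\in\R^{m\times n}$ have rank $\rho$, with $n$ a power of two. Let
$2\le k<\rho$, $0<\varepsilon<1/3$, $0<\delta<1$ and $C\ge1$. Write
\[
E=A-A_k,\qquad L=\ln(n/\delta),\qquad M=\big(\sqrt k+\sqrt{8L}\big)^2,\qquad
\eta=\sqrt{\ln(\rho/\delta)/r},
\]
where the integer $r$ satisfies
\begin{equation}\label{eq:r}
6C^2\varepsilon^{-1}M\ln(k/\delta)\le r\le n.
\end{equation}
Let $\Theta$ be an $r\times n$ SRHT, $Y=A\Theta\T$ and $\ell=\min\{m,r\}$. Let
$Q\in\R^{m\times\ell}$ have orthonormal columns whose span contains the range of
$Y$. Put $\tilde A_k=QX_{\rm opt}$, where $X_{\rm opt}$ is a rank-$k$ truncated
SVD of $Q\T A$.

With probability at least $1-\delta^{C^2\ln(k/\delta)/4}-7\delta$, all of the
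following hold:
\begin{align}
\fn{A-YY^\dagger A}&\le(1+22\varepsilon)\fn E,\tag{i}\\
\fn{A-\tilde A_k}&\le(1+22\varepsilon)\fn E,\tag{ii}\\
\fn{A_k-YY^\dagger A}&\le(1+22\varepsilon)\fn E,\tag{iii}\\
\fn{A_k-\tilde A_k}&\le(2+22\varepsilon)\fn E.\tag{iv}
\end{align}
With probability at least $1-5\delta$, all of the following hold:
\begin{align}
\tn{A-YY^\dagger A}&\le\big(4+\sqrt{3L}\,\eta\big)\tn E+\sqrt3\,\eta\fn E,\tag{v}\\
\tn{A-\tilde A_k}&\le\big(6+\sqrt{6L}\,\eta\big)\tn E+\sqrt6\,\eta\fn E,\tag{vi}\\
\tn{A_k-YY^\dagger A}&\le\big(4+\sqrt{3L}\,\eta\big)\tn E+\sqrt3\,\eta\fn E,\tag{vii}\\
\tn{A_k-\tilde A_k}&\le\big(7+\sqrt{12L}\,\eta\big)\tn E+\sqrt6\,\eta\fn E.\tag{viii}
\end{align}
Forming $Y$ takes at most $2mn\log_2(r+1)$ arithmetic operations. From $Y$, one
obtains $YY^\dagger A$ in $O(mn\ell+mr\ell)$ operations and $\tilde A_k$ in
$O(mn\ell+\ell^2n)$ operations.
\end{theorem}

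The proof, completed in Section~\ref{sec:proof}, gives somewhat more. All eight
bounds hold on a single event of probability at least $1-5\delta$. On that event,
$22\varepsilon$ can be replaced by $\varepsilon$ in (i)--(iv), and the terms
containing $L$ can be deleted from (v)--(viii).

\subsection{Comparison with prior work}

\subsubsection{Boutsidis and Gittens~\cite{BG13}}
The original proof starts from a deterministic bound involving
$(V_k\T\Theta\T)^\dagger$ and then proves four facts about the SRHT. It embeds a
subspace, it does not inflate the spectral norm, it does not inflate the
Frobenius norm, and it approximates matrix products. The tools are concentration
for convex Lipschitz functions, matrix Chernoff bounds as in Tropp~\cite{Tro11},
a vector Bernstein inequality, and Hoeffding's comparison of sampling with and
without replacement. The two norms require separate probabilistic arguments.
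Here Lemmas~\ref{lem:signs} and~\ref{lem:sampling}, both proved from scratch,
replace all of this.

Two computations in the arXiv version of~\cite{BG13} give less than the stated
constants. The square root taken on the way to (v) produces $\sqrt{24L}$ rather
than $\sqrt{3L}$. Also, the matrix multiplication step contributes the failure
probability $(\delta/k)^{C^2/4}$ rather than $\delta^{C^2\ln(k/\delta)/4}$. Our
proof shows that the theorem is nevertheless true as stated.

\subsubsection{Later analyses of sketching}
Cohen, Nelson and Woodruff~\cite{CNW16} obtain, with unspecified constants, a
spectral bound that is already free of $\ln\rho$. They use a stable rank theorem
for matrix products, together with a moment bound for the SRHT based on the
noncommutative Khintchine inequality. Chenakkod and Derezi\'nski~\cite{CD26}
record a very short derivation of a spectral bound and a constant-factor
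Frobenius bound from a regularized spectral approximation property. For the SRHT,
that property is imported from results that rest on~\cite{CNW16}. One-sided
injectivity gives another short route to constant-factor bounds~\cite{CEMT25},
but it does not by itself imply relative error bounds~\cite{TW26}.

We borrow two devices from this line of work, in particular from Cohen, Elder,
Musco, Musco and Persu~\cite{CEMMP15}. One is to stack the leading right singular
vectors on top of a rescaled tail. The other is to cut the spectrum beyond $k$,
so that the spectral norm of the tail is $O(\fn E/\sqrt k)$.

\subsubsection{Column sampling}
Measuring the progress made by newly sampled columns is the idea behind adaptive
sampling~\cite{DRVW06} and the analysis of randomly pivoted
Cholesky~\cite{CETW25}. Those arguments follow the full trace of the residual.
Sharper results for random pivoting, based on determinant identities, appear
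in~\cite{Epp26,DG26}, and \cite{Epp26} includes spectral norm guarantees.
Lemma~\ref{lem:sampling} follows only the part of the trace above a threshold.
We are not aware of an earlier use of this argument.

\section{Matrix computations with the SRHT}\label{sec:srht}

Let $\omega_1,\dots,\omega_n$ be the columns of $\sqrt n\,DH\T$. We need only
three properties of these vectors:
\begin{itemize}
\item each $\omega_j$ is a Rademacher vector;
\item $\frac1n\sum_{j=1}^n\omega_j\omega_j\T=I$ for every value of $D$;
\item the range of $Y=A\Theta\T$ is spanned by the vectors $A\omega_j$, $j\in T$.
\end{itemize}

\subsection{Random signs control column norms}
The first lemma and its proof are due to Hsu, Kakade and Zhang~\cite{HKZ12a},
who applied it to randomized rotations in~\cite{HKZ12b}.

\begin{lemma}[Column norms]\label{lem:signs}
For a fixed matrix $W$, a Rademacher vector $\omega$ and any $L>0$,
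\[
\Prb\big[\tn{W\omega}>\fn W+\sqrt{2L}\,\tn W\big]\le e^{-L}.
\]
\end{lemma}

\begin{proof}
The case $W=0$ is trivial, so scale to $\tn W=1$ and put $f=\fn W$. Let $g$ be an
independent standard Gaussian vector and let $0<t<1$. Then
\[
\Ex\,e^{t\tn{W\omega}^2/2}
=\Ex\,e^{\sqrt t\,g\T W\omega}
\le\Ex\,e^{t\tn{W\T g}^2/2}
=\prod_i\big(1-t\sigma_i(W)^2\big)^{-1/2}
\le\exp\Big(\frac{tf^2}{2(1-t)}\Big).
\]
The equalities are Gaussian integrals. The first inequality is
$\cosh a\le e^{a^2/2}$ in each coordinate of $\omega$, and the second is
$-\ln(1-a)\le a/(1-a)$. By Markov's inequality, $\tn{W\omega}^2$ exceeds
$f^2/(1-t)+2L/t$ with probability at most $e^{-L}$. For
$t=\sqrt{2L}/(f+\sqrt{2L})$, this level equals $(f+\sqrt{2L})^2$.
\end{proof}

\subsection{Uniform sampling without replacement}
The next lemma is the heart of the proof.

\begin{lemma}[Span of a random sample]\label{lem:sampling}
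Let $J$ be an orthogonal projector of rank $s\ge1$, and let $z_1,\dots,z_n$ be
fixed vectors with
\[
\max_j\tn{z_j}^2\le\mu\qquad\text{and}\qquad
\frac1n\sum_{j=1}^nz_jz_j\T\succeq J.
\]
Let $T$ be a uniformly random $r$-element subset of $\{1,\dots,n\}$. With
probability at least $1-21s\,e^{-3r/(10\mu)}$, every vector $y$ orthogonal to
$\{z_j:j\in T\}$ satisfies $\tn{Jy}^2\le\frac13\tn y^2$.
\end{lemma}

\begin{proof}
Draw the elements of $T$ one at a time. Let $N_t$ be the orthogonal projector
onto the orthogonal complement of the first $t$ vectors drawn, so $N_0=I$. With
$\theta=3/10$, put
\[
G_t=N_tJN_t,\qquad X_t=(G_t-\theta I)_+ .
\]
The range of $X_t$ is spanned by the eigenvectors of $G_t$ with eigenvalue above
$\theta$, and these lie in the range of $N_t$. Hence
\begin{equation}\label{eq:facts}
X_t=N_tX_tN_t,\qquad G_t\preceq X_t+\theta I,\qquad
\tr(X_tJ)=\tr(X_tG_t)\ge\theta\tr X_t .
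\end{equation}

Fix the first $t<r$ draws, and let $z$ be the next vector drawn. Since
$N_{t+1}N_t=N_{t+1}$,
\[
G_{t+1}=N_{t+1}G_tN_{t+1}\preceq N_{t+1}X_tN_{t+1}+\theta I .
\]
By Weyl's theorem, $\lambda_i(G_{t+1})-\theta\le\lambda_i(N_{t+1}X_tN_{t+1})$.
The right side is nonnegative, so taking positive parts and summing over $i$
gives $\tr X_{t+1}\le\tr(N_{t+1}X_t)$.

Let $u=N_tz$. Then $N_{t+1}=N_t-uu\T/\tn u^2$, or $N_{t+1}=N_t$ if $u=0$. As
$\tn u^2\le\mu$ and $u\T X_tu=z\T X_tz$, in either case
\[
\tr X_{t+1}\le\tr X_t-\mu^{-1}z\T X_tz .
\]
The vectors already drawn satisfy $X_tz_j=0$. So the conditional mean of
$z\T X_tz$ is
\[
\frac1{n-t}\sum_{j=1}^nz_j\T X_tz_j\ \ge\ \tr(X_tJ)\ \ge\ \theta\tr X_t ,
\]
by the hypothesis and \eqref{eq:facts}. It follows that
$\Ex\tr X_{t+1}\le e^{-\theta/\mu}\,\Ex\tr X_t$. Since $\tr X_0=\frac7{10}s$, we
get $\Ex\tr X_r\le\frac7{10}s\,e^{-\theta r/\mu}$.

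If $\tn{G_r}>\frac13$, then $\tr X_r>\frac13-\theta=\frac1{30}$. By Markov's
inequality this has probability at most $21s\,e^{-\theta r/\mu}$. Otherwise,
every $y$ with $N_ry=y$ satisfies $\tn{Jy}^2=y\T G_ry\le\frac13\tn y^2$.
\end{proof}

\subsection{The SRHT captures the leading singular directions}
From now on we work in the setting of Theorem~\ref{thm:main}. We may assume
$\delta<1/5$, because otherwise both probability claims are vacuous. Put
\[
K=\ln(10k/\delta),\qquad s=\min\{\rho,\lfloor6k/5\rfloor\},\qquad
P=YY^\dagger,\qquad B=(I-P)A_k .
\]
Since $k/\delta\ge10$, we have $K\le2\ln(k/\delta)$, and \eqref{eq:r} gives
\begin{equation}\label{eq:r2}
r\ge3\varepsilon^{-1}MK\ge9MK .
\end{equation}

\begin{lemma}[Main estimate]\label{lem:key}
With probability at least $1-5\delta$,
\begin{equation}\label{eq:key}
\tn B\le\sqrt{3K/r}\,\big(\fn E+\sqrt{2L}\,\sigma_{s+1}\big).
\end{equation}
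\end{lemma}

\begin{proof}
Let $b=\fn E+\sqrt{2L}\,\sigma_{s+1}>0$ and $\beta=b\sqrt{6K/r}$. Define
\[
z_j=\begin{pmatrix}V_s\T\omega_j\\ \beta^{-1}(A-A_s)\omega_j\end{pmatrix}
\in\R^{s+m},\qquad
J=\begin{pmatrix}I_s&0\\0&0\end{pmatrix}.
\]
Because $\frac1n\sum_j\omega_j\omega_j\T=I$ and $(A-A_s)V_s=0$, the matrix
$\frac1n\sum_jz_jz_j\T$ is block diagonal with first block $I_s$. It therefore
dominates $J$.

Apply Lemma~\ref{lem:signs} to $V_s\T$ and to $A-A_s$, noting that
$\fn{A-A_s}\le\fn E$, and take a union bound over $j$. Except with probability
$2ne^{-L}=2\delta$, the signs $D$ are such that, for every $j$,
\[
\tn{z_j}^2\le\big(\sqrt s+\sqrt{2L}\big)^2+\frac{b^2}{\beta^2}
\le\frac65M+\frac r{6K}
\le\frac{2r}{15K}+\frac r{6K}=\frac{3r}{10K},
\]
where the last inequality is \eqref{eq:r2}. Fix such a $D$, and apply
Lemma~\ref{lem:sampling} with $\mu=3r/(10K)$. Its conclusion fails with
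probability at most $21se^{-K}\le2.52\,\delta$. The total failure probability is
thus below $5\delta$.

Suppose the conclusion holds, and let $x$ be a unit vector orthogonal to the
range of $Y$. The vector
\[
y=\begin{pmatrix}\Sigma_sU_s\T x\\ \beta x\end{pmatrix}
\quad\text{satisfies}\quad
y\T z_j=x\T A\omega_j=0\quad\text{for all }j\in T .
\]
Hence $\tn{A_s\T x}^2=\tn{Jy}^2\le\frac13\big(\tn{A_s\T x}^2+\beta^2\big)$. Since
$s\ge k$, we conclude that
\[
\tn{A_k\T x}^2\le\tn{A_s\T x}^2\le\beta^2/2=3Kb^2/r .
\]
Taking the supremum over $x$ gives \eqref{eq:key}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Preliminaries}
The following deterministic inequalities reduce every error in the theorem to
$B$. Arguments of this kind are standard~\cite{BDM14,BG13}.

\begin{lemma}\label{lem:det}
For $\xi=2,\mathrm F$,
\begin{align}
\max\big\{\xn{A-PA}^2,\ \xn{A_k-PA}^2\big\}&\le\xn B^2+\xn E^2,\label{eq:d1}\\
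\fn{A-\tilde A_k}^2&\le\fn B^2+\fn E^2,\label{eq:d2}\\
\tn{A-\tilde A_k}&\le\tn{A-PA}+\tn E,\label{eq:d3}\\
\xn{A_k-\tilde A_k}&\le\xn{A-\tilde A_k}+\xn E.\label{eq:d4}
\end{align}
\end{lemma}

\begin{proof}
Since $BE\T=0$, we have $(B+SE)(B+SE)\T=BB\T+SEE\T S\T$ for any $m\times m$
matrix $S$. Taking the trace or the largest eigenvalue shows that
$\xn{B+SE}^2\le\xn B^2+\xn E^2$ whenever $\tn S\le1$. The choices $S=I-P$ and
$S=-P$ give \eqref{eq:d1}. The choice $S=I$ gives the same bound for $A-PA_k$.

Next, for any $X\in\R^{\ell\times n}$,
\[
A-QX=(I-QQ\T)A+Q(Q\T A-X),
\]
and the two terms have orthogonal ranges. So $X_{\rm opt}$ minimizes $\fn{A-QX}$
over all $X$ of rank at most $k$. Comparing with $X=Q\T PA_k$, for which
$QX=PA_k$, proves \eqref{eq:d2}.

Now take $X=X_{\rm opt}$ in the same identity. The first term equals
$(I-QQ\T)(A-PA)$, so its spectral norm is at most $\tn{A-PA}$. The second has
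spectral norm at most $\tn{Q\T A-Q\T A_k}\le\tn E$. This proves \eqref{eq:d3}.
Finally, \eqref{eq:d4} is the triangle inequality.
\end{proof}

For the error bounds, assume that \eqref{eq:key} holds. This event has
probability at least $1-5\delta$, which is enough for both probability claims of
the theorem.

\subsection{Frobenius norm bounds}
We first note that $\sigma_{s+1}^2\le5\fn E^2/k$. This is clear if $s=\rho$.
Otherwise $s+1-k>k/5$, and $\fn E^2\ge(s+1-k)\sigma_{s+1}^2$. Since $B$ has rank
at most $k$, \eqref{eq:key} and \eqref{eq:r2} give
\[
\fn B^2\le k\tn B^2
\le\frac{3K}r\big(\sqrt k+\sqrt{10L}\big)^2\fn E^2
\le\frac54\cdot\frac{3KM}r\fn E^2
\le\frac54\,\varepsilon\fn E^2 .
\]
As $1+\frac54\varepsilon\le(1+\varepsilon)^2$, inequalities \eqref{eq:d1} and
\eqref{eq:d2} bound the left sides of (i), (ii) and (iii) by
$(1+\varepsilon)\fn E$. Then \eqref{eq:d4} bounds the left side of (iv) by
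$(2+\varepsilon)\fn E$.

\subsection{Spectral norm bounds}
We have $\sigma_{s+1}\le\tn E$, and $r\ge72LK$ by \eqref{eq:r2}. So
\eqref{eq:key} gives
\[
\tn B\le\sqrt{3K/r}\,\fn E+12^{-1/2}\tn E .
\]
If $\rho\ge10k$, then $K\le\ln(\rho/\delta)$, and the first term is at most
$\sqrt3\,\eta\fn E$. If $\rho<10k$, then $\fn E^2\le9k\tn E^2$. Since $r\ge9kK$,
the first term is then at most $\sqrt3\,\tn E$. In both cases,
\[
\tn B\le3\tn E+\sqrt3\,\eta\fn E .
\]
By \eqref{eq:d1}, the left sides of (v) and (vii) are at most
$4\tn E+\sqrt3\,\eta\fn E$. By \eqref{eq:d3} and \eqref{eq:d4}, the same bound
holds for the left side of (vi) with $5$ in place of $4$, and for that of (viii)
with $6$ in place of $4$. This proves (v)--(viii).

\subsection{Running time}
The count for $Y$ is due to Ailon and Liberty~\cite{AL08}; here is the argument.
To apply $\Theta$ to one row of $A$, first multiply its entries by the diagonal
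of $r^{-1/2}D$, using $n$ operations. Then run the recursion that defines $H_n$,
keeping only the branches that lead to an index in $T$. At depth $i\ge1$ there
are at most $\min\{2^i,r\}$ such branches, and each costs $n/2^i$ additions or
subtractions. The total is at most
\[
n+n\sum_{i\ge1}\min\{1,r2^{-i}\}\le n(3+\log_2r)\le2n\log_2(r+1),
\]
because $r\ge8$ by \eqref{eq:r2}. Summing over the $m$ rows gives the stated
count.

With the usual operation counts for dense factorizations, an SVD of $Y$ costs
$O(mr\ell)$. It provides both $Q$ and an orthonormal basis of the range of $Y$.
Projecting $A$ onto that basis costs $O(mn\ell)$ and gives $YY^\dagger A$. The
products $Q\T A$ and $QX_{\rm opt}$ cost $O(mn\ell)$, and the SVD of $Q\T A$
costs $O(\ell^2n)$. Since $r\le n$, the total for $\tilde A_k$ is
$O(mn\ell+\ell^2n)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}\small

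\bibitem{AC06} N.~Ailon and B.~Chazelle,
\emph{Approximate nearest neighbors and the fast Johnson--Lindenstrauss transform},
STOC, 2006.

\bibitem{AL08} N.~Ailon and E.~Liberty,
\emph{Fast dimension reduction using Rademacher series on dual BCH codes},
SODA, 2008.

\bibitem{BDM14} C.~Boutsidis, P.~Drineas and M.~Magdon-Ismail,
\emph{Near-optimal column-based matrix reconstruction},
SIAM J. Comput., 43 (2014).

\bibitem{BG13} C.~Boutsidis and A.~Gittens,
\emph{Improved matrix algorithms via the Subsampled Randomized Hadamard Transform},
SIAM J. Matrix Anal. Appl., 34 (2013); arXiv:1204.0062.

\bibitem{CEMT25} C.~Cama\~no, E.~N.~Epperly, R.~A.~Meyer and J.~A.~Tropp,
\emph{Faster linear algebra algorithms with structured random matrices},
preprint, 2025.

\bibitem{CETW25} Y.~Chen, E.~N.~Epperly, J.~A.~Tropp and R.~J.~Webber,
\emph{Randomly pivoted Cholesky: Practical approximation of a kernel matrix with
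few entry evaluations}, Comm. Pure Appl. Math., 78 (2025).

\bibitem{CD26} S.~Chenakkod and M.~Derezi\'nski,
\emph{Accelerating power method with fast sketching for stronger low-rank
approximation}, arXiv:2605.09755, 2026.

\bibitem{CEMMP15} M.~B.~Cohen, S.~Elder, C.~Musco, C.~Musco and M.~Persu,
\emph{Dimensionality reduction for $k$-means clustering and low rank
approximation}, STOC, 2015.

\bibitem{CNW16} M.~B.~Cohen, J.~Nelson and D.~P.~Woodruff,
\emph{Optimal approximate matrix product in terms of stable rank},
ICALP, 2016; arXiv:1507.02268.

\bibitem{DRVW06} A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang,
\emph{Matrix approximation and projective clustering via volume sampling},
Theory Comput., 2 (2006).

\bibitem{DG26} R.~Divan and M.~A.~Gilles,
\emph{Convergence rates of randomly pivoted methods for low-rank approximation},
arXiv:2609.06287, 2026.

\bibitem{Epp26} E.~N.~W.~Epperly,
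\emph{A new analysis of the randomly pivoted Cholesky algorithm},
arXiv:2608.20633, 2026.

\bibitem{HMT11} N.~Halko, P.-G.~Martinsson and J.~A.~Tropp,
\emph{Finding structure with randomness: Probabilistic algorithms for
constructing approximate matrix decompositions}, SIAM Rev., 53 (2011).

\bibitem{HJ13} R.~A.~Horn and C.~R.~Johnson,
\emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{HKZ12a} D.~Hsu, S.~M.~Kakade and T.~Zhang,
\emph{A tail inequality for quadratic forms of subgaussian random vectors},
Electron. Commun. Probab., 17 (2012); arXiv:1110.2842.

\bibitem{HKZ12b} D.~Hsu, S.~M.~Kakade and T.~Zhang,
\emph{Analysis of a randomized approximation scheme for matrix multiplication},
arXiv:1211.5414, 2012.

\bibitem{NDT09} N.~H.~Nguyen, T.~T.~Do and T.~D.~Tran,
\emph{A fast and efficient algorithm for low-rank approximation of a matrix},
STOC, 2009.

\bibitem{Sar06} T.~Sarl\'os,
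\emph{Improved approximation algorithms for large matrices via random
projections}, FOCS, 2006.

\bibitem{TW26} A.~Townsend and C.~Wang,
\emph{Oblivious subspace injection is not enough for relative error},
arXiv:2604.10215, 2026.

\bibitem{Tro11} J.~A.~Tropp,
\emph{Improved analysis of the subsampled randomized Hadamard transform},
Adv. Adapt. Data Anal., 3 (2011).

\bibitem{WLRT08} F.~Woolfe, E.~Liberty, V.~Rokhlin and M.~Tygert,
\emph{A fast randomized algorithm for the approximation of matrices},
Appl. Comput. Harmon. Anal., 25 (2008).

\end{thebibliography}
\end{document}
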